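# The dips in the $\Omega_c\to M\,\pi\Xi^*$ reactions and a sharp test of the second $\Xi(1820)$ state

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\Omega_c\to\pi^+(\pi^0,\eta)\pi\Xi^*$ decays were predicted to show a dip near 1850 MeV, attributed to the interference of two $\Xi(1820)$ states. We solve the amplitudes in closed form and find two different zeros. The zero of the $\eta$ modes does not depend on the elastic $\pi\Xi^*$ interaction, and we reproduce it with a single state. The dip of the pion modes does test the second state, and we derive two sharp bounds that make the test quantitative. The first limits the depth of the dip in terms of the scattering phases, for any real weak vertex. The second limits the phase in terms of the narrow pole, for any contact potential with a single attractive eigenvalue. With the chiral $I=3/2$ phase, they require each $\pi\Xi^*$ charge mode to carry at least 6.6% of the events at 1860 MeV if there is one state. The two-state amplitude gives less than 0.2%. The test also applies to the Cabibbo-favored $\Omega_c\to\bar K\pi\Xi^*$ decays. Like the original prediction, it treats $\pi\Xi^*$ scattering as elastic below the $\bar K\Sigma^*$ threshold.

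## I. INTRODUCTION

Since the two poles of the $\Lambda(1405)$ were identified [1,2], chiral dynamics has produced similar pairs in several other sectors [3]. The interaction of pseudoscalar mesons with decuplet baryons [4,5] gives such a pair near the $\Xi(1820)$ [5]. After BESIII measured an unexpectedly large width for this resonance [6], the data were described in Ref. [7] with poles at $1824-31i$ MeV and $1875-130i$ MeV.

The question is still open. A recent analysis of the same data finds poles at $1846-34i$ MeV and $1724-80i$ MeV, with $\chi^2/{\rm ndf}=1.67$, while a Breit–Wigner fit gives 1.71 [8]. Two further tests have been proposed. One is an excess of $\bar K\Sigma^*$ pairs in $\psi(3686)$ decay [9]. The other, due to Liang, Molina and Oset [10], is a dip in the $\pi\Xi^*$ spectra of six Cabibbo-suppressed $\Omega_c$ decays. Both compute the spectra of one model with one production mechanism. Neither establishes what a single state is unable to produce.

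Here we answer that question for the dip. We show which of the dips of Ref. [10] can be imitated by one state and which cannot. For the latter we find the greatest depth that one state allows, whatever the real weak vertices.

Several ingredients are known. One state with a background can produce a zero [11,12], and elastic zeros have been distinguished from production dips in $\rho\pi$ scattering [13]. We use Watson's theorem [14], isospin triangles [15,16], and the positivity arguments of Ref. [17]. Krein's theory of the spectral shift [18] gives $\delta\le180^\circ$ for one attractive eigenvalue, but this allows an arbitrarily deep dip. Our main technical result is the sharp bound that replaces it once the pole is given.

## II. FORMALISM

### A. The two $\Xi(1820)$ states

We label the $I=1/2$ channels $1=\bar K\Sigma^*$, $2=\pi\Xi^*$, $3=\eta\Xi^*$ and $4=K\Omega$. Only channels 1 and 2 occur for $I=3/2$. We write $U=-V$ and $\gamma=-G$, so that attraction is positive. The amplitude of Refs. [5,7] is

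$$T=-(1-U\gamma)^{-1}U,\qquad U_{ij}=\frac{C_{ij}(k_i+k_j)}{4f^2},\tag{1}$$

$$C^{1/2}=\begin{pmatrix}2&1&3&0\\1&2&0&3/\sqrt2\\3&0&0&3/\sqrt2\\0&3/\sqrt2&3/\sqrt2&3\end{pmatrix},\qquad C^{3/2}=\begin{pmatrix}-1&2\\2&-1\end{pmatrix}.$$

Here $W=\sqrt s$ is the mass of the pair, $k_j=(s+m_j^2-M_j^2)/2W$, and $f=1.28\times93$ MeV. The loop function, with cutoff $\Lambda=830$ MeV, is

$$\gamma=\frac{M}{2\pi^2}\int_0^\Lambda\frac{q^2dq\,(\omega_q+E_q)}{\omega_qE_q\,[(\omega_q+E_q)^2-s-i\epsilon]}.\tag{2}$$

With $E=W-k$ and $\kappa=\sqrt{m^2-k^2}$, it integrates to

$$\gamma=\frac{M}{4\pi^2W}\Big[k\,{\rm arsinh}\frac\Lambda m+E\,{\rm arsinh}\frac\Lambda M-\kappa\arctan\frac{k\Lambda}{\kappa\,\omega_\Lambda}-\kappa\arctan\frac{E\Lambda}{\kappa E_\Lambda}\Big].\tag{3}$$

For the open channel, $\kappa\to-i\tilde q$, with $\tilde q$ the relative momentum.

We work between the $\pi\Xi^*$ and $\bar K\Sigma^*$ thresholds, $1669<W<1878$ MeV. There the loops of the closed channels, denoted collectively by $Q$, are real and positive, and $\rho={\rm Im}\,\gamma_2=M_2\tilde q/4\pi W$. Eliminating the closed channels gives

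$$D\equiv\det(1-U\gamma)=D_Q\,(1-\mathcal U\gamma_2),\qquad \mathcal U=U_{22}+U_{2Q}(\gamma_Q^{-1}-U_{QQ})^{-1}U_{Q2},\tag{4}$$

with $D_Q$ the determinant of the closed block. The phase shift $\delta=-\arg D$ obeys

$$\rho\cot\delta=\frac1{\mathcal U}-{\rm Re}\,\gamma_2 .\tag{5}$$

For $I=1/2$ we define

$$u=U_{13}U_{34}\gamma_3,\quad a=1-(U_{11}+U_{13}^2\gamma_3)\gamma_1,\quad d=1-(U_{44}+U_{34}^2\gamma_3)\gamma_4 .$$

Then

$$D_Q=ad-u^2\gamma_1\gamma_4,\qquad \mathcal U=U_{22}+\frac{U_{12}^2\gamma_1d+U_{24}^2\gamma_4a+2U_{12}U_{24}u\gamma_1\gamma_4}{D_Q}.\tag{6}$$

The matrix $C^{1/2}$ has eigenvalues $6,3,1,-3$. In the SU(3) limit the first two bind one multiplet each [5]. We therefore call a potential with at most one positive eigenvalue a *one-state potential*. Its repulsive part is unrestricted.

### B. Weak decay

Consider $\Omega_c\to M(\pi\Xi^*)$, where the meson $M$ does not rescatter and the pair is in $s$-wave. Let the weak vertex produce channel $j$ with a real weight $h_j(W)$, arbitrary for each isospin and each spin structure. The amplitude is

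$$A=[(1-U\gamma)^{-1}h]_2=\frac{N}{D}.\tag{7}$$

By Cramer's rule, $N$ is the determinant of $1-U\gamma$ with its second column replaced by $h$. That column is the only one containing $\gamma_2$, so $N$ is real. Hence $A_I$ is a real number times $e^{i\delta_I}$.

Up to signs, the modes with a charged and with a neutral pion in the pair have amplitudes

$$t_c=\sqrt{\tfrac23}A_{1/2}+\sqrt{\tfrac13}A_{3/2},\qquad t_n=\sqrt{\tfrac13}A_{1/2}-\sqrt{\tfrac23}A_{3/2}.\tag{8}$$

Define $X=G_4T_{42}$ and $Y_I=1+G_2T^I_{22}=(1-\mathcal U_I\gamma_2)^{-1}$. The mechanism of Ref. [10] corresponds to

$$\begin{aligned}M=\pi^+:&\quad A_{1/2}=\sigma X+\tfrac{\sqrt2}3Y_{1/2},&&A_{3/2}=-\tfrac23Y_{3/2},\\ M=\pi^0:&\quad A_{1/2}=\tfrac{\sigma}{\sqrt2}X+\tfrac23Y_{1/2},&&A_{3/2}=\tfrac{\sqrt2}3Y_{3/2},\\ M=\eta:&\quad A_{1/2}=\tfrac{2\sigma}{\sqrt3}X,&&A_{3/2}=0.\end{aligned}\tag{9}$$

The factor $\sigma=\pm1$ is the relative sign of the two quark topologies. Reference [10] adds them with a common Cabibbo factor, whereas $V_{cd}^*V_{ud}\simeq-V_{cs}^*V_{us}$. We keep both signs.

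### C. The zero of the $\eta$ modes

Evaluating Eq. (7) for a source in channel 4, we get

$$X=\frac{\gamma_4U_{24}Z}{D},\qquad Z=1-U_{11}\gamma_1-U_{13}^2\gamma_1\gamma_3\Big(1-\frac{U_{12}U_{34}}{U_{13}U_{24}}\Big).\tag{10}$$

The $\eta$ modes vanish at the root $W_0$ of the real function $Z$. This function contains none of $U_{22}$, $U_{44}$, $\gamma_2$ and $\gamma_4$. Thus $W_0$ is independent of the elastic interaction in $\pi\Xi^*$ and $K\Omega$, the two channels to which the broad pole couples most strongly [7].

The two pion modes without a tree-level term behave differently. By Eqs. (8) and (9), they are combinations of $X$ and $Y_{1/2}-Y_{3/2}$. The latter vanishes when

$$\Delta\equiv\delta_{1/2}-\delta_{3/2}$$

is a multiple of $\pi$, and this condition does involve $U_{22}$. To compare the two zeros, note that $Z=0$ means $a=-U_{12}u\gamma_1/U_{24}$. Inserting this in Eq. (6) gives

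$$\mathcal U_{1/2}(W_0)=U_{22}-\frac{U_{12}U_{24}}{u}.\tag{11}$$

The zeros coincide only if this quantity happens to equal $\mathcal U_{3/2}(W_0)$.

We now construct a one-state potential with both the narrow pole $z=1824-31i$ MeV and a zero of $X$ at $W_0$. Take

$$U=gg^T-ww^T,\qquad g=(g_1,g_2,0,0),\qquad w=(\varepsilon x,\varepsilon,0,w_4).\tag{12}$$

Since $U\le gg^T$, it has at most one positive eigenvalue. The numerator of $X$ is exactly

$$N=-\varepsilon w_4\gamma_4\,[1-g_1(g_1-xg_2)\gamma_1],$$

so a choice of $x$ places the zero at $W_0$. The denominator is

$$D=(1+w_4^2\gamma_4)(1-g_1^2\gamma_1-g_2^2\gamma_2)+O(\varepsilon^2).$$

At $\varepsilon=0$, the condition $D(z)=0$ gives two independent linear equations for $g_1^2$ and $g_2^2$. With the loops of Table I, the solution is $g_2^{-2}=167$ MeV and $g_1^2/g_2^2=8.45$. By the implicit function theorem, a nearby solution keeps the pole exactly at $z$ for small $\varepsilon\neq0$. The dip of the $\eta$ modes therefore does not require a second state.

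### D. Lower bound on a charge mode

Write $A_{1/2}=\mathbf a\,e^{i\delta_{1/2}}$ and $A_{3/2}=\mathbf b\,e^{i\delta_{3/2}}$, where the real vectors $\mathbf a$ and $\mathbf b$ run over the spin structures. Let $R_c$ and $R_n$ be the two mass distributions divided by their common phase space. Equation (8) gives

$$R_c+R_n=\mathbf a^2+\mathbf b^2,\qquad R_c-R_n=\tfrac13(\mathbf a^2-\mathbf b^2)+\tfrac{4\sqrt2}3\,\mathbf a\cdot\mathbf b\,\cos\Delta .$$

Using the Schwarz inequality twice,

$$(R_c-R_n)^2\le\big(\tfrac19+\tfrac89\cos^2\Delta\big)\big[(\mathbf a^2-\mathbf b^2)^2+4(\mathbf a\cdot\mathbf b)^2\big]\le\big(1-\tfrac89\sin^2\Delta\big)(R_c+R_n)^2 .$$

The share of the weaker mode therefore satisfies

$$r\equiv\frac{\min(R_c,R_n)}{R_c+R_n}\ \ge\ \frac12\Big[1-\sqrt{1-\tfrac89\sin^2\Delta}\Big].\tag{13}$$

Equality is reached for parallel $\mathbf a$ and $\mathbf b$ with a suitable ratio.

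No real weak vertex can thus make $r$ small unless $\Delta$ is close to a multiple of $\pi$. Other partial waves add incoherently after angular integration. If the $s$-wave holds a fraction $F$ of the events, the observed share is at least $F$ times the right side of Eq. (13).

### E. Upper bound on the phase for one state

Let $U$ be an energy-independent one-state potential with any number of closed channels, and let it have a pole at $z$. Then $\mathcal U(z)=1/\gamma_2(z)$, with $\gamma_2$ on the second sheet and the closed loops on the first. Fix $W$ in the elastic region with $s>{\rm Re}\,z^2$. Since ${\rm Im}\,\gamma_j(z)<0$ for the closed channels, we can define

$$\theta_j=\arg[\gamma_j(W)-\gamma_j(z)]\in(0,\pi),\qquad\theta=\min_{j\in Q}\theta_j .\tag{14}$$

We assume $u_z\equiv{\rm Re}[1/\gamma_2(z)]>0$, as holds here. We shall prove that

$${\rm Re}\,\gamma_2(z)-{\rm Im}\,\gamma_2(z)\cot\theta\ \le\ \frac1{\mathcal U(W)}\ <\ \frac1{u_z}.\tag{15}$$

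By Eq. (5), taking the phase modulo $\pi$ in $(0,\pi)$, the left inequality is $\delta_{1/2}\le\delta_{\max}$, where

$$\cot\delta_{\max}=\frac{{\rm Re}\,\gamma_2(z)-{\rm Re}\,\gamma_2(W)-{\rm Im}\,\gamma_2(z)\cot\theta}{\rho(W)}.\tag{16}$$

The right inequality bounds the phase from below.

The proof uses the real symmetric matrix $K$ obtained from $U$ by subtracting $1/\gamma_j(W)$ from each closed diagonal entry. We have $K\le U$, and $\mathcal U$ is the Schur complement of $K_{QQ}$ in $K$. Hence $K$ has as many positive eigenvalues as $K_{QQ}$, plus one if $\mathcal U>0$. The isolated energies where $K_{QQ}$ is singular follow by continuity.

We also use that $\mathcal U$ is a Herglotz function of the closed loops. If all ${\rm Im}\,\gamma_j>0$, the matrix $\gamma_Q^{-1}-U_{QQ}$ has a negative imaginary part, and Eq. (4) gives ${\rm Im}\,\mathcal U\ge0$.

*First step: $K$ has a positive eigenvalue.* If $K_{QQ}$ has one, so does $K$. Since $K$ cannot have two, $\mathcal U(W)\le0$ in this case.

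Otherwise $K_{QQ}$ is negative at $s$, and also at all lower $s'$, because the closed loops increase with energy. The Herglotz function $\mathcal U(s')$ then has a positive spectral measure $\mu$ supported above $s$, and

$$\mathcal U(W)-{\rm Re}\,\mathcal U(z)=\int_{t>s}d\mu(t)\Big[\frac1{t-s}-{\rm Re}\frac1{t-z^2}\Big]>0 .$$

So $\mathcal U(W)>u_z>0$, and $K$ again has a positive eigenvalue. The third step excludes $\mathcal U(W)=0$, so both cases give the right inequality of Eq. (15).

*Second step: the angles can be made equal.* For each closed channel, replace

$$U_{jj}\to U_{jj}-\beta_j,\qquad \gamma_j^{-1}\to\gamma_j^{-1}-\beta_j,\qquad 0\le\beta_j<1/\gamma_j(W).$$

This leaves $K$, $\mathcal U(W)$ and $\mathcal U(z)$ unchanged. It keeps $\gamma_j(W)$ positive, and it cannot increase the number of positive eigenvalues of $U$.

The difference $\gamma_j(W)-\gamma_j(z)$ gets divided by $[1-\beta_j\gamma_j(W)][1-\beta_j\gamma_j(z)]$. Its argument therefore passes continuously from $\theta_j$ to 0 as $\beta_j$ covers its range. We choose the $\beta_j$ so that all the arguments equal $\theta$. Then $\gamma_j(z)=\gamma_j(W)-c_je^{i\theta}$ with $c_j>0$.

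We now replace the closed loops by $\gamma_j(W)+c_jy$. This defines a matrix $K(y)$ and a rational Herglotz function $\mathcal U(y)$. The latter equals $\mathcal U(W)$ at $y=0$, and $1/\gamma_2(z)$ at $y=-e^{i\theta}$.

*Third step: $\mathcal U(y)$ has no zero for $y\ge0$.* At such a zero, $K(y)$ would have a null vector. This vector must have a closed component, since otherwise channel 2 decouples and $\mathcal U\equiv0$. Since $K(y)\ge K(0)$, the matrix $K(y)$ also has an eigenvector with positive eigenvalue.

On the plane spanned by these two vectors, $K(y)$ is nonnegative and vanishes only along the null vector. The difference $U-K(y)$ is nonnegative, and strictly positive along that vector. So $U$ is positive definite on a plane, contrary to the hypothesis.

*Fourth step.* The function $-1/\mathcal U(y)$ is also rational and Herglotz, and by the third step its poles are all negative:

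$$-\frac1{\mathcal U(y)}=c+c_0y-\sum_k\frac{r_k}{y+y_k},\qquad c_0\ge0,\quad r_k>0,\quad y_k>0 .$$

Subtracting its values at $y=0$ and $y=-e^{i\theta}$ gives

$$\gamma_2(z)-\frac1{\mathcal U(W)}=e^{i\theta}\Big[c_0+\sum_k\frac{r_k}{y_k(y_k-e^{i\theta})}\Big].\tag{17}$$

Every term on the right has its argument in $[\theta,\pi)$. The real part of the left side is therefore at most $\cot\theta$ times its imaginary part. This is the left inequality of Eq. (15), and the proof is complete.

Distant channels do not affect the bound. For a loop with positive spectral measure $\mu_j$ supported above $t_0>s$,

$$\gamma_j(W)-\gamma_j(z)=(s-z^2)\int\frac{d\mu_j(t)}{(t-s)(t-z^2)},$$

and hence

$$\theta_j\ge\arg(s-z^2)-\arg(t_0-z^2).\tag{18}$$

We shall see that this exceeds $\theta_1$ for all channels opening at or above the $\eta\Xi^*$ threshold, so that $\theta=\theta_1$.

The bound is then attained by Eq. (12) at $\varepsilon=0$, for which $1/\mathcal U=(1-g_1^2\gamma_1)/g_2^2$. Flatté amplitudes are included as the case of rank one, their term linear in $s$ being the limit of a very distant channel.

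### F. Cabibbo-favored decays

Equations (13) and (16) do not refer to the meson $M$, so they hold for $M=\bar K^0$. This reaction is already contained in the hadronization of Ref. [10]. The $K^+\bar K^0$ component of $u\bar d$, combined with $c\to s$, gives $\bar K^0K^+\Omega^-$, and hence the same function $X$ with a Cabibbo-favored coefficient.

Emission of a $\pi^+$ followed by hadronization of $sss$ [19] adds a tree-level $\bar K^0\pi^+\Xi^{*-}$ term. Calling the two weights $h$ and $h'$, we have

$$t_c=\sqrt{\tfrac23}\,hX+\tfrac13h'(2Y_{1/2}+Y_{3/2}),\qquad t_n=\tfrac1{\sqrt3}\Big[hX+\sqrt{\tfrac23}\,h'(Y_{1/2}-Y_{3/2})\Big].\tag{19}$$

A third mode, $K^-\pi^+\Xi^{*0}$, has been observed by Belle [20]. The final state has $I=1$, and Clebsch–Gordan coefficients give $R_-=3\mathbf b^2$ for this mode. From Eq. (8), $R_c-2R_n+\mathbf b^2=2\sqrt2\,\mathbf a\cdot\mathbf b\cos\Delta$. Therefore

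$$\mathcal C\equiv\frac{(3R_c-6R_n+R_-)^2}{8R_-(3R_c+3R_n-R_-)}\ \le\ \cos^2\Delta ,\tag{20}$$

with equality for a single spin structure.

This observable does not depend on Eq. (19), and it remains useful if other topologies fill the dip. With a $K_S$ in the final state, doubly Cabibbo-suppressed amplitudes correct Eq. (20) at order $\tan^2\theta_c$. They do not affect Eq. (13).

## III. RESULTS

All numbers below were evaluated by hand from the closed formulas. We take meson masses $(493,138,547,493)$ MeV and baryon masses $(1385,1531,1531,1672)$ MeV for the four channels, which reproduce the thresholds of Ref. [7]. As a check, the four couplings of the narrow pole listed there satisfy the pole condition $g=U\gamma g$ to better than 1% with our loops.

**Table I.** Loop functions (in MeV), $Z$, and phases of the two-state amplitude.

| $W$ (MeV) | $\gamma_1$ | $\gamma_2$ | $\gamma_3$ | $\gamma_4$ | $Z$ | $\delta_{1/2}$ | $\delta_{3/2}$ |
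|---|---|---|---|---|---|---|---|
| 1800 | 15.80 | $23.76+14.45i$ | 10.19 | 9.45 | 0.343 | $69^\circ$ | $-1^\circ$ |
| 1820 | 16.95 | $23.21+15.64i$ | 10.52 | 9.70 | 0.255 | $106^\circ$ | $-1^\circ$ |
| 1840 | 18.45 | $22.63+16.76i$ | 10.88 | 9.96 | 0.143 | $149^\circ$ | $0^\circ$ |
| 1850 | 19.42 | $22.33+17.29i$ | 11.07 | 10.10 | 0.072 | $166^\circ$ | $0^\circ$ |
| 1860 | 20.66 | $22.02+17.82i$ | 11.27 | 10.25 | $-0.015$ | $180^\circ$ | $1^\circ$ |
| 1870 | 22.48 | $21.70+18.33i$ | 11.48 | 10.40 | $-0.135$ | $192^\circ$ | $2^\circ$ |
| $z$ | $16.80-1.99i$ | $24.89+16.83i$ | $10.56-0.54i$ | $9.73-0.40i$ | | | |

Interpolation in Table I gives $W_0\simeq1858$ MeV, while $\Delta=180^\circ$ at about 1861 MeV. This closeness explains why four spectra appear to share one zero in Ref. [10]. It is accidental: the two terms of Eq. (11) are 0.0214 and 0.0238 MeV$^{-1}$, and they nearly cancel. If $C_{22}$ is halved, $\delta_{1/2}$ is still below $180^\circ$ at 1870 MeV, whereas $W_0$ does not move.

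The one-state potential of Eq. (12) also imitates the shape of the $\eta$ spectra. At the six energies of Table I, $|X|^2$ normalized at 1820 MeV is

- $1.03,\ 1,\ 0.26,\ 0.05,\ 0.001,\ 0.07$ for the two-state amplitude;
- $1.37,\ 1,\ 0.20,\ 0.03,\ 0.001,\ 0.04$ for Eq. (12) with small $\varepsilon$ and $w_4$.

Table II gives our main result. At its three energies, Eq. (18) with $t_0=(2078\ {\rm MeV})^2$ gives $43^\circ$, $34^\circ$ and $27^\circ$, so $\theta=\theta_1$. The right inequality of Eq. (15) gives $\delta_{1/2}>50^\circ$. The smallest allowed $\sin^2\Delta$ is therefore set by $\delta_{\max}$, and Eq. (13) gives the minimum share.

**Table II.** Sharp limits for all one-state potentials with the pole at $z$, using $\delta_{3/2}$ from Table I. The last two columns give the two-state share for $M=\pi^+$.

| $W$ (MeV) | $\theta_1$ | $\delta_{\max}$ | One state: $r\ge$ | Two states, $\sigma=+1$ | Two states, $\sigma=-1$ |
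|---|---|---|---|---|---|
| 1850 | $37.3^\circ$ | $138.5^\circ$ | 11% | 12% | 1.6% |
| 1860 | $27.3^\circ$ | $149.1^\circ$ | **6.6%** | **0.02%** | **0.12%** |
| 1870 | $19.3^\circ$ | $157.7^\circ$ | 3.9% | 4.4% | 1.0% |

At 1860 MeV the two-state share lies below the one-state minimum by a factor of more than 30, for either sign. For $M=\pi^0$ it is also below 0.2%. No choice of real weak vertices, repulsive backgrounds or additional distant channels lets one state reproduce this.

The conclusion is stable against three changes of the input.

1. **The $I=3/2$ phase.** Removing its coupling to $\bar K\Sigma^*$ gives $\delta_{3/2}\simeq-9^\circ$ at 1860 MeV. For any value between $-9^\circ$ and $10^\circ$, the minimum share exceeds 3%.

2. **The chiral energy dependence.** A potential $U_{ij}=\sqrt{k_ik_j}\,c_{ij}$, with constant $c$, is equivalent to a constant one with loops $k_j\gamma_j$. If $\delta_{1/2}>0$, then $K$ has a positive eigenvalue, and the last three steps of the proof apply unchanged. For the four channels used here, they give $\delta_{\max}=141^\circ$ at 1860 MeV, which is more restrictive.

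3. **The regulator.** With square-root loops, the extremal denominator is $\sqrt{W_1-W}-\kappa_B-ic\sqrt{W-W_2}$, where $W_{1,2}$ are the thresholds. Its zeros solve a quadratic equation, so there is exactly one conjugate pair of poles on the whole Riemann surface. Fixing that pair at $z$ gives $145^\circ$ at 1860 MeV.

We turn to the Cabibbo-favored decays. At 1825 MeV, the rate of the $K\Omega$ term exceeds that in the $\eta$ modes by the factor

$$\tfrac34\cot^2\theta_c\,(p_K/p_\eta)^3\simeq17,$$

where $p_K$ and $p_\eta$ are the momenta of $M$ in the $\Omega_c$ rest frame.

At 1860 MeV we find $|X|=0.021$, $|Y_{1/2}-Y_{3/2}|=0.034$ and $Y_I\simeq1$. Equation (19) then gives a $\bar K^0\pi^0\Xi^{*0}$ share of at most 0.3% for any $|h|\le3|h'|$, against the same one-state minimum of 6.6%. For the three-mode observable at this energy, one state requires $\mathcal C\le0.72$. The two-state amplitude with a single spin structure gives $\mathcal C\simeq1$.

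## IV. CONCLUSIONS

The dip predicted in Ref. [10] consists of two zeros that nearly coincide by accident. The zero of the $\eta$ modes is compatible with a single state. The dip of the pion modes, measured relative to the companion charge mode, is not. Equations (13) and (16) give the greatest depth that a single state allows, and the two-state amplitude goes far beyond it. The same test can be made in the Cabibbo-favored $\Omega_c\to\bar K\pi\Xi^*$ decays, where Eq. (20) gives access to the phase even without a dip.

The result has definite limits.

- We share with Ref. [10] the neglect of the $\Sigma^*$ width and of the $d$-wave channels, such as $\bar K\Lambda$. These will partly fill the dip, and we have not bounded their effect.
- The bounds assume isospin symmetry and no rescattering of $M$. Crossed bands from the $\rho$, $K^*$ or $\Omega(2012)$ must be removed or modeled.
- The minimum share depends on the narrow pole and decreases if that pole is narrower. Equation (16) should be evaluated with the measured $z$.
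- A violation establishes a second attractive eigenvalue. It does not locate the broad pole.

Within these limits, a charge ratio near 1860 MeV can exclude a single $\Xi(1820)$ state without a model of the weak decay.
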